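# Two-dimensional fractional supersymmetric conformal and logarithmic conformal field theories: the N-point functions and the maximality of their symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ward identities of $L_{-1}$, $L_0$ and $G_{-1/n}$ are studied for fractional supersymmetry of any order $n\ge3$. All chiral $N$-point functions are found in closed form, for ordinary superfields, for Jordan blocks, and for multiplets whose logarithmic partners couple to descendants. The same is done for full fields with independent left and right gradings. For the total grading used in earlier work, the two supercharges impose constraints that first appear at three points. There they are equivalent to $n^3$ decoupled wave and Weyl equations. Finally, a nontrivial correlator is shown to admit at most one supercharge, and a locally acting charge of spin $s$ with $2s\notin\{0,1,2,\dots\}$ is shown to act trivially on every Möbius-invariant correlator.

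## 1 Introduction

Much of the power of two-dimensional conformal field theory comes from the restrictions that symmetry alone places on correlators [1]. It is natural to ask what these restrictions become when the symmetry is enlarged.

Fractional supersymmetry adds a charge whose $n$th power is a translation [2]. Its conformal version, the fractional super-Virasoro algebra, was realized with paragrassmann variables in [3,4], and its braided geometry is described in [5]. Free models and some of their correlators were studied in [6,7].

Logarithms enter correlators when $L_0$ is not diagonalizable [8]. For Jordan blocks they can be generated by differentiating with respect to the weights, in both conformal [9] and superconformal theories [10]. The conformal Ward identities for such blocks are treated generally in [11]. In staggered modules the logarithmic partner couples instead to a descendant [12].

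The closest earlier work is that of Kheirandish and Khorrami. They found the two-point functions invariant under $(L_{-1},L_0,G_{-1/n})$, first for $n=3$ [13,14] and then for all $n$, including Jordan blocks [15]. In [13] they also observed that adding $L_1$ trivializes the two-point functions, and remarked that it should trivialize the whole theory. Relatedly, Durand noted the special role of this subalgebra [3], and fractional supercharges are known to fill infinite-dimensional $sl(2)$ modules [16]. To our knowledge, the model-independent determination of correlators has not gone beyond two points.

Here we treat any number of points and any set of generators containing a supercharge. Section 2 sets up the Ward identities, and section 3 solves them for chiral fields. Section 4 deals with full fields, where the factorization found in [13,15] turns out to be special to two points. Section 5 gives the logarithmic correlators. Section 6 classifies the symmetries that a supersymmetric correlator can have.

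As in [15], we impose only Ward identities. We do not impose exchange relations or crossing, and we do not claim that every solution comes from a model. One case is not solved in closed form: for totally graded full fields with $N\geq4$, we obtain only a necessary and sufficient system of equations.

## 2 Generators and Ward identities

Let $n=F+1\ge3$, let $q$ be a primitive $n$th root of unity, and put $p=q^{-1}$. We write $(k)_p=(1-p^k)/(1-p)$, $(k)_p!=(1)_p\cdots(k)_p$ and $[A,B]_\chi=AB-\chi BA$. A primary superfield of weight $\Delta$ has components $\varphi_0,\dots,\varphi_F$. With $\omega=z^{m+1}$ and $\epsilon=z^{r+1/n}$, they obey [15]

$$[L_m,\varphi_k]=\big[\omega\partial+\omega'(\Delta+k/n)\big]\varphi_k, \tag{1}$$

$$[G_r,\varphi_k]_{p^k}=p^k(k+1)_p\,\epsilon\,\varphi_{k+1}\quad(k<F),\qquad [G_r,\varphi_F]_{p^F}=\frac{p^F}{(F)_p!}(\epsilon\partial+n\Delta\epsilon')\varphi_0. \tag{2}$$

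Choose $\lambda$ with $\lambda^n=(-1)^F$, replace $G_r$ by $\lambda G_r$, and set

$$\psi_k=\lambda^kp^{k(k-1)/2}(k)_p!\,\varphi_k. \tag{3}$$

Since $p^{n(n-1)/2}=(-1)^F$, all numerical factors in (2) disappear. The generators then act on the column $\psi$ through

$$
\begin{aligned}
(\ell(\omega)\psi)_k&=\big[\omega\partial+\omega'(\Delta+k/n)\big]\psi_k,\\
(g(\epsilon)\psi)_k&=\epsilon\,\psi_{k+1}\quad(k<F),\qquad (g(\epsilon)\psi)_F=(\epsilon\partial+n\Delta\epsilon')\psi_0 .
\end{aligned}\tag{4}
$$

We allow $\omega$ and $\epsilon$ to be arbitrary holomorphic functions. Define also $(K\psi)_k=p^k\psi_k$, which commutes with $\ell(\omega)$ and satisfies $K^n=1$. Substitution gives

$$[\ell(\omega),g(\epsilon)]=g\big(\omega\epsilon'-\tfrac1n\omega'\epsilon\big),\qquad g(\epsilon)K=pKg(\epsilon),\qquad g(\epsilon)^n=\ell(\epsilon^n). \tag{5}$$

The last relation follows from $(g(\epsilon)^n\psi)_k=\epsilon^{F-k}(\epsilon\partial+n\Delta\epsilon')(\epsilon^k\psi_k)$.

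Consider the correlator $C_{k_1\dots k_N}=\langle\psi^1_{k_1}(z_1)\cdots\psi^N_{k_N}(z_N)\rangle$ with $N\geq2$. We work near a configuration of distinct points, with fixed branches of powers and logarithms. Moving a generator through the product gives the operators

$$\mathcal L(\omega)=\sum_i\ell_i(\omega),\qquad \mathcal G(\epsilon)=\sum_iX_i,\qquad X_i=K_1\cdots K_{i-1}\,g_i(\epsilon), \tag{6}$$

where the subscript $i$ indicates the field acted on. By (5), $X_iX_j=pX_jX_i$ for $i<j$. For such operators the $q$-multinomial theorem [17] states that

$$\Big(\sum_iX_i\Big)^k=\sum_{j_1+\dots+j_N=k}\frac{(k)_p!}{\prod_i(j_i)_p!}X_N^{j_N}\cdots X_1^{j_1}\quad(k<n),\qquad \Big(\sum_iX_i\Big)^n=\sum_iX_i^n. \tag{7}$$

Hence the algebra also holds on correlators:

$$[\mathcal L(\omega),\mathcal G(\epsilon)]=\mathcal G\big(\omega\epsilon'-\tfrac1n\omega'\epsilon\big),\qquad \mathcal G(\epsilon)^n=\mathcal L(\epsilon^n). \tag{8}$$

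Write $Q=g(1)$, $\mathcal Q=\mathcal G(1)$ and $\mathcal L_m=\mathcal L(z^{m+1})$. The Ward identities are

$$\mathcal QC=0,\qquad \mathcal L_{-1}C=0,\qquad \mathcal L_0C=0, \tag{9}$$

and by (8) the first implies the second. It is convenient to let component indices run over all nonnegative integers, with

$$\psi_{k+n}:=\partial\psi_k. \tag{10}$$

Then $(Q\psi)_k=\psi_{k+1}$ for every $k$.

## 3 Chiral N-point functions

We eliminate the first field, in analogy with moving one point to the origin of ordinary superspace (see [18]). Put

$$\mathcal Q=Q_1+K_1R,\qquad R=\sum_{i\ge2}K_2\cdots K_{i-1}Q_i,\qquad R^n=\sum_{i\ge2}\partial_i, \tag{11}$$

where the last equality is (7). Let $C_k$ be the part of $C$ with $k_1=k$, and let $f=C_0$. The identity $\mathcal QC=0$ reads

$$C_{k+1}=-p^kRC_k,\qquad 0\le k\le F,\qquad C_n=\partial_1f. \tag{12}$$

The first $F$ of these equations give

$$C_k=(\mathcal Sf)_k:=\chi(k)R^kf,\qquad \chi(k)=(-1)^kp^{k(k-1)/2}. \tag{13}$$

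Since $\chi(k+n)=-\chi(k)$, the last one becomes $\partial_1f=-R^nf$, that is, $\sum_i\partial_if=0$. So $\mathcal S$ is a bijection from the translation-invariant $f$ onto $\ker\mathcal Q$.

By (8), $\mathcal L_0$ preserves $\ker\mathcal Q$. An element of this kernel vanishes exactly when its $k_1=0$ part does. Thus $\mathcal L_0C=0$ if and only if each component of $f$ is homogeneous of the appropriate degree.

It remains to expand $R^k$ by (7). In the order written there, each $K_i$ already stands to the left of $Q_i$, so it contributes $p^{k_i}$. This proves the following.

**Theorem 1.** *The solutions of (9) are exactly*

$$C_{k_1\dots k_N}=\chi(k_1)\sum_{j_2+\dots+j_N=k_1}\frac{(k_1)_p!}{(j_2)_p!\cdots(j_N)_p!}\;p^{\sum_{2\le i<l}k_ij_l}\;f_{k_2+j_2,\dots,k_N+j_N}. \tag{14}$$

*Here indices above $F$ are reduced by (10), and for $0\le k_i\le F$*

$$f_{k_2\dots k_N}=z_{12}^{-\sum_i\Delta_i-(k_2+\dots+k_N)/n}\;u_{k_2\dots k_N}(t_3,\dots,t_N), \tag{15}$$

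*with $z_{ij}=z_i-z_j$ and $t_i=z_{1i}/z_{12}$. The $n^{N-1}$ functions $u$ are arbitrary, and $C$ determines them uniquely.*

For $N=2$ the $u_k$ are constants. With $\delta=\Delta_1+\Delta_2$ one finds

$$\langle\psi^1_k\psi^2_l\rangle=\chi(k)\,z_{12}^{-\delta-(k+l)/n}\times\begin{cases}u_{k+l},&k+l<n,\\ \big(\delta+\frac{k+l-n}{n}\big)\,u_{k+l-n},&k+l\ge n.\end{cases} \tag{16}$$

This is the result of [15], up to a misprint. In eq. (37) of its arXiv version, the numerators $F+k$ and $F+k'$ should read $k$ and $k'$, in agreement with [13].

## 4 Full N-point functions

A full superfield has components $\psi_{k\bar k}(z,\bar z)$, normalized as in (3) in each index. The commuting operators $Q$ and $\bar Q$ raise $k$ and $\bar k$, with $Q^n=\partial$ and $\bar Q^n=\bar\partial$. One must also specify the phases $K$ and $\bar K$ acquired by $G$ and $\bar G$ on passing a component. The outcome depends on this choice. In this section $f$ is the part of $C$ with $k_1=\bar k_1=0$.

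### 4.1 Independent gradings

Take $K=p^k$ and $\bar K=p^{\bar k}$. Then all barred operators commute with all unbarred ones, and the argument of section 3 can be applied to each sector in turn.

**Theorem 2.** *For independent gradings, the solutions of (9) and its antiholomorphic counterpart are exactly $C=\mathcal S\bar{\mathcal S}f$, where*

$$f=z_{12}^{-\sum\Delta_i-\sum k_i/n}\;\bar z_{12}^{-\sum\bar\Delta_i-\sum\bar k_i/n}\;u_{k_2\bar k_2\dots k_N\bar k_N}(t_3,\bar t_3,\dots,t_N,\bar t_N) \tag{17}$$

*and the $n^{2N-2}$ functions $u$ are arbitrary.*

More generally, for $\sigma^n=1$ one may take $K=p^k\sigma^{\bar k}$, $\bar K=p^{\bar k}\sigma^{-k}$ and $(\bar Q\psi)_{k\bar k}=\sigma^{-k}\psi_{k,\bar k+1}$. The substitution $C=\sigma^{-\sum_{i<j}\bar k_ik_j}\tilde C$ reduces this case to Theorem 2.

### 4.2 Total grading

The choice made in [13], and followed in [15], is $K=\bar K=p^{k+\bar k}$. Define $R$ and $\bar R$ as in (11) with this $K$. The two supersymmetry identities are

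$$C_{k+1,\bar k}=-p^{k+\bar k}R\,C_{k\bar k},\qquad C_{k,\bar k+1}=-p^{k+\bar k}\bar R\,C_{k\bar k}. \tag{18}$$

Using the second at $k=0$, and then the first, we get

$$C_{k\bar k}=\chi(k+\bar k)\,R^k\bar R^{\bar k}f. \tag{19}$$

As before, consistency with (10) is equivalent to translation invariance of $f$, now in both $z$ and $\bar z$. The first equation of (18) then holds identically. The second holds if and only if

$$[\bar R,R^k]\,\bar R^{\bar k}f=0,\qquad 1\le k\le F,\quad 0\le\bar k\le F. \tag{20}$$

Scale invariance again means that $f$ has the form (17). Thus (17), (19) and (20) are necessary and sufficient for every $N$.

For $N=2$, the operators $R=Q_2$ and $\bar R=\bar Q_2$ commute, so (20) is empty. The identity $\chi(k+\bar k)=q^{-k\bar k}\chi(k)\chi(\bar k)$ then reproduces the factorized two-point function of [13,15].

For $N=3$ we have instead

$$[R,\bar R]=(p-1)K_2W,\qquad W=Q_2\bar Q_3-\bar Q_2Q_3. \tag{21}$$

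The case $k=1$, $\bar k=0$ of (20) gives $Wf=0$. Conversely, $W$ commutes with every $Q_i$ and $\bar Q_i$, and $WK_2=pK_2W$. So $R$ and $\bar R$ preserve $\ker W$ and commute on it. Hence (20) is equivalent to $Wf=0$, that is,

$$f_{a+1,\bar a;\,b,\bar b+1}=f_{a,\bar a+1;\,b+1,\bar b}\qquad(a,\bar a,b,\bar b\ge0). \tag{22}$$

To solve (22) we use an elementary fact. Consider arrays of nonnegative integers with two columns and fixed row and column sums. Any two of them are joined by moves that add $\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$ to a pair of rows, taken in either order. Indeed, an array is determined by its first column, and one can repeatedly transfer a unit from an entry that is too large to one that is too small.

Equation (22) therefore says that $f_{a\bar a;b\bar b}=\phi_{AB;M\bar M}$ depends only on

$$A=a+\bar a,\qquad B=b+\bar b,\qquad M=a+b,\qquad \bar M=\bar a+\bar b.$$

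All nonnegative values with $A+B=M+\bar M$ occur. Put $x=z_{21}$ and $y=z_{31}$. What remains is the rule (10): the derivatives $\partial_x$, $\partial_{\bar x}$, $\partial_y$, $\partial_{\bar y}$ raise by $n$ the pairs $(A,M)$, $(A,\bar M)$, $(B,M)$, $(B,\bar M)$, respectively.

This rule preserves the residues $A_0,B_0,M_0,\bar M_0\in\{0,\dots,F\}$, so the problem splits into $n^3$ classes. In each class $A_0+B_0-M_0-\bar M_0=n\kappa$ with $\kappa\in\{0,1,-1\}$. The number of classes with $\kappa=0$ is $n^2+2\sum_{j<n}j^2=n(2n^2+1)/3$. By symmetry, the rest are equally divided between $\kappa=\pm1$.

In each class, every function is a derivative of one or two basic ones. Comparing two ways of reaching the same labels gives the following equations.

For $\kappa=0$, the basic function is $\phi=\phi_{A_0B_0;M_0\bar M_0}$, and

$$(\partial_x\partial_{\bar y}-\partial_{\bar x}\partial_y)\phi=0. \tag{23}$$

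For $\kappa=1$, the basic functions $\phi_1,\phi_2$ have $M_0$, respectively $\bar M_0$, raised by $n$, and

$$\partial_{\bar x}\phi_1=\partial_x\phi_2,\qquad \partial_{\bar y}\phi_1=\partial_y\phi_2. \tag{24}$$

For $\kappa=-1$, they have $A_0$, respectively $B_0$, raised by $n$, and

$$\partial_y\phi_1=\partial_x\phi_2,\qquad \partial_{\bar y}\phi_1=\partial_{\bar x}\phi_2. \tag{25}$$

These conditions are also sufficient. Record the exponents of the four derivatives in a $2\times2$ array. For $\kappa=1$ add a third row, and for $\kappa=-1$ a third column, containing a single 1 that marks the basic function used. Two expressions for the same $\phi_{AB;M\bar M}$ have equal row and column sums, so they are joined by the moves above (after transposing if $\kappa=-1$). A move involving the extra line is one of (24), (25). Any other move is (23), which each of the systems (24), (25) implies for both $\phi_1$ and $\phi_2$.

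**Theorem 3.** *For the total grading, the three-point functions annihilated by $\mathcal Q$ and $\bar{\mathcal Q}$ correspond bijectively, through (19), to the following data:*

- *$n(2n^2+1)/3$ independent solutions of (23);*
- *$(n^3-n)/6$ independent solutions of each of (24) and (25).*

Equation (23) is John's ultrahyperbolic wave equation [19], and (24), (25) are the associated Weyl equations. In particular, the correlator of the three lowest components must satisfy (23). With independent gradings it was restricted only by translation and scale invariance.

Now impose scale invariance. Put $t=y/x$, $H=\sum\Delta_i+M_0/n$ and $\bar H=\sum\bar\Delta_i+\bar M_0/n$. Write each basic function as the powers of $x$ and $\bar x$ fixed by its weights, times $u(t,\bar t)$. The three systems become

$$
\begin{aligned}
\kappa=0:&\quad (t-\bar t)\,\partial_t\partial_{\bar t}u=\bar H\partial_tu-H\partial_{\bar t}u,\\
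\kappa=1:&\quad (t-\bar t)\,\partial_{\bar t}u_1=(t-\bar t)\,\partial_tu_2=\bar Hu_1-Hu_2,\\
\kappa=-1:&\quad (t-\bar t)\,\partial_{\bar t}v_1=(1-\bar H)(v_2-v_1),\qquad (t-\bar t)\,\partial_tv_2=(1-H)(v_2-v_1),
\end{aligned}\tag{26}
$$

where $v_1=u_1+\bar tu_2$ and $v_2=u_1+tu_2$. The first line is the Euler–Poisson–Darboux equation.

Near a non-collinear configuration, $t_0\ne\bar t_0$, each line of (26) is a regular linear Goursat problem. It has a unique analytic solution with prescribed analytic data on the characteristics $\bar t=\bar t_0$ and $t=t_0$. The data are $u$ on both lines (agreeing at their intersection), or the first unknown on the first line and the second on the second. So the analytic three-point functions depend on $2n^3$ functions of one variable. Theorem 2, by contrast, allows $n^4$ functions of two variables.

An explicit family, with a free parameter $\eta$, is

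$$\phi_{AB;M\bar M}=\eta^A\,U_M(y+\eta^nx)\,\bar U_{\bar M}(\bar y+\eta^n\bar x). \tag{27}$$

Here $U_M(v)\propto v^{-\sum\Delta_i-M/n}$ and $U_{M+n}=U_M'$, and similarly for $\bar U$.

## 5 Logarithmic N-point functions

Let each chiral component carry a further index $a=0,\dots,\mu-1$, on which $Q$ acts trivially. We take $(K\psi)^{(a)}_k=p^{k+\gamma_a}\psi_k^{(a)}$ with integers $\gamma_a$, and let $L_0$ act by $\ell_0=z\partial+h+\nu$, where

$$(h\psi)^{(a)}_k=\big(\Delta^{(a)}+k/n\big)\psi^{(a)}_k,\qquad (\nu\psi)^{(a)}_k=\sum_{b<a}\beta_{ab}\,\psi^{(b)}_{k+j_{ab}}. \tag{28}$$

The constant $\beta_{ab}$ may be nonzero only if $j_{ab}=n(\Delta^{(a)}-\Delta^{(b)})$ is a nonnegative integer congruent to $\gamma_a-\gamma_b$ modulo $n$. This ensures that $\nu$ commutes with $Q$, $K$ and $z\partial+h$.

The Jordan blocks of [15] are the case of equal weights, $\gamma_a=0$ and $\nu=J$, where $(J\psi)^{(a)}=\psi^{(a-1)}$. If some $j_{ab}>0$, a field couples to a descendant of another, and $\nu$ is a differential operator.

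The solution of $\mathcal QC=0$ is unchanged, except that $R$ contains the new $K$ and (13) acquires the factor $p^{k\gamma_{a_1}}$. Write $\mathcal L_0=\mathcal D+\mathcal N$, where $\mathcal N=\sum_i\nu_i$. Both terms preserve $\ker\mathcal Q$, and they commute.

On $\ker\mathcal Q$ define $Y=\mathcal S\circ\log z_{12}\circ\mathcal S^{-1}$. Since $\mathcal D$ commutes with restriction to $k_1=0$, we have $[\mathcal D,Y]=1$. In general $Y$ does not commute with $\mathcal N$, so the order matters in

$$V=\sum_{j\ge0}\frac{(-\mathcal N)^jY^j}{j!}. \tag{29}$$

The operator $\mathcal N$ expresses each component through components with smaller $\sum_ia_i$, whereas $Y$ leaves the $a_i$ unchanged. Hence the sum stops at $j=\sum_i(\mu_i-1)$, and $V-1$ is nilpotent. So $V$ is invertible. From $[\mathcal D,Y^j]=jY^{j-1}$ we get

$$(\mathcal D+\mathcal N)V=V\mathcal D.$$

Therefore $V$ maps $\ker\mathcal D$ bijectively onto $\ker\mathcal L_0$, both kernels being taken inside $\ker\mathcal Q$. Section 3 describes the first kernel, and we obtain the following.

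**Theorem 4.** *For the multiplets (28), the solutions of (9) are exactly*

$$C=\sum_{j=0}^{\sum_i(\mu_i-1)}\frac{(-\mathcal N)^j}{j!}\,\mathcal S\big[(\log z_{12})^jf\big], \tag{30}$$

*where each $f^{(a_1\dots a_N)}$ has the form (15) with weights $\Delta_i^{(a_i)}$. The $n^{N-1}\prod_i\mu_i$ functions in $f$ are arbitrary, and $C$ determines them uniquely.*

For Jordan blocks, $\mathcal N$ is a constant matrix commuting with $\mathcal S$, so $C=\mathcal S[z_{12}^{-\mathcal N}f]$. By the Leibniz rule this equals

$$C^{(a_1\dots a_N)}=\prod_i\frac1{a_i!}\frac{\partial^{a_i}}{\partial\Delta_i^{a_i}}\;C^{(0\dots0)}, \tag{31}$$

where the functions $u$ in (15) are given arbitrary Taylor coefficients in the weights. Thus the differentiation rule of [9,10,15] yields every solution, for every $N$.

For an example that is not a Jordan block of superfields, pair an ordinary superfield of weight $\Delta$ with a doublet of weights $\Delta'$ and $\Delta'+j/n$, taking $\beta_{10}=1$. For $l+j\le F$, (30) gives

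$$\langle\psi_0\,\psi'^{(1)}_l\rangle=\big(u^{(1)}_l-u^{(0)}_{l+j}\log z_{12}\big)\,z_{12}^{-\Delta-\Delta'-(l+j)/n}. \tag{32}$$

The supersymmetry conditions of section 4 do not involve the weights. Its results therefore hold for Jordan blocks of full fields, with $\Delta_i$ and $\bar\Delta_i$ read as commuting matrices in (17) and (26).

## 6 Maximality of the symmetry

### 6.1 Arbitrary generators

Consider primary superfields or Jordan blocks. For the latter, $\Delta$ is replaced by $\Delta+J$ in (4), and (5) and (8) still hold. Call $C$ *trivial* if it is constant, its components vanish unless all $k_i=0$, and $\Delta_iC=0$ for every $i$. By (4), such a correlator is annihilated by every generator.

Let $C$ be defined on an open set of configurations of distinct points in a connected domain $U$. Define the vector spaces

$$\mathcal E=\{\epsilon:\mathcal G(\epsilon)C=0\},\qquad \mathcal W=\{\omega:\mathcal L(\omega)C=0\}$$

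of functions holomorphic on $U$. By (8),

$$\epsilon\in\mathcal E,\ \omega\in\mathcal W\quad\Longrightarrow\quad\epsilon^n\in\mathcal W,\quad \omega\epsilon'-\tfrac1n\omega'\epsilon\in\mathcal E. \tag{33}$$

Suppose first that $\dim\mathcal E\ge2$. Choose a point $z_0$ where the Wronskian of two independent elements is nonzero, and put $\zeta=z-z_0$. Then $\mathcal E$ contains $\epsilon_0=1+O(\zeta)$ and $\epsilon_1=\zeta+O(\zeta^2)$. The coefficient of $\xi^2$ in $(\epsilon_0+\xi\epsilon_1)^n$ shows that $\mathcal W$ contains

$$\omega=\epsilon_0^{n-2}\epsilon_1^2=\zeta^2+O(\zeta^3).$$

Through (33), this $\omega$ sends an element $\zeta^j+\cdots$ of $\mathcal E$ to $(j-2/n)\zeta^{j+1}+\cdots$. For $n\ge3$ the coefficient never vanishes. So $\mathcal E$ contains zeros of every order at $z_0$, and is infinite-dimensional.

Now take any small discs $U_1,\dots,U_N$ whose product lies in the domain of $C$. The Wronskian of two independent functions cannot vanish on a whole disc. Hence there is a $z_1\in U_1$ at which $\epsilon\mapsto(\epsilon(z_1),\epsilon'(z_1))$ maps $\mathcal E$ onto $\mathbb C^2$. The kernel is again infinite-dimensional, so the step can be repeated in $U_2$, and so on. Thus, at a dense set of configurations, the $2N$ numbers $\epsilon(z_i)$ and $\epsilon'(z_i)$ can be chosen freely.

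Their coefficients in $\mathcal G(\epsilon)C=0$ must vanish separately, and by continuity they vanish everywhere. The coefficient of $\epsilon(z_i)$ gives $Q_iC=0$. This removes the components with $k_i\ge1$ and gives $\partial_iC=0$. The coefficient of $\epsilon'(z_i)$ gives $\Delta_iC=0$. So $C$ is trivial.

Suppose next that $\mathcal E=\mathbb C\epsilon$ with $\epsilon\neq0$. For $\omega\in\mathcal W$, (33) requires $\omega\epsilon'-\omega'\epsilon/n=c\,\epsilon$ for a constant $c$. Writing $\omega=\epsilon^nv$, this becomes $v'=-nc\,\epsilon^{-n}$. Thus $v$ is an affine function of a primitive $w$ of $\epsilon^{-n}$.

Away from the zeros of $\epsilon$, put $\psi_k(z)=\epsilon^{-n\Delta-k}\tilde\psi_k(w)$. By (4), the operators $g(\epsilon)$, $\ell(\epsilon^n)$ and $\ell(\epsilon^nw)$ become $Q$, $\partial_w$ and $w\partial_w+\Delta+k/n$. We have proved the following.

**Theorem 5.** *Let $C$ be nontrivial and annihilated by $\mathcal G(\epsilon)$ for some $\epsilon\ne0$. Then $\mathcal E=\mathbb C\epsilon$, and $\mathcal W$ is spanned either by $\epsilon^n$ alone or by $\epsilon^n$ and $\epsilon^nw$, where $w'=\epsilon^{-n}$. In the coordinate $w$, the symmetry of $C$ is exactly $(G_{-1/n},L_{-1})$ or $(G_{-1/n},L_{-1},L_0)$.*

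Sections 3 and 5 therefore solve, near generic configurations, the chiral Ward identities of any set of generators containing a supercharge. For instance, $(G_r,L_{nr},L_0)$ corresponds to $w\propto z^{-nr}$. The proof also applies to each sector of a full correlator, with either grading, if "constant" is read as $\partial_iC=0$.

### 6.2 Arbitrary multiplets

One might hope to restore $L_1$ by using other multiplets or another Leibniz rule. We show that this is impossible, by an argument in the spirit of the Coleman–Mandula theorem [20].

At each point take any finite column of fields. Let $\ell_{-1}=\partial$, $\ell_0=z\partial+h+\nu$ and $\ell_1$ be matrix differential operators with polynomial coefficients, obeying $[\ell_a,\ell_b]=(b-a)\ell_{a+b}$. Here $h$ is constant and diagonal, and $\nu$ is nilpotent and commutes with $z\partial+h$.

A *local charge of spin $s$* acts on each column by a constant-coefficient matrix differential operator $Q$ with $[\ell_0,Q]=-sQ$. Its Ward identity is

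$$\sum_iT_iQ_iC=0. \tag{34}$$

The $T_i$ are any invertible constant matrices that act on the fields other than the $i$th and commute with $\mathcal L_1=\sum_i\ell_{1,i}$.

Assume that $2s\notin\{0,1,2,\dots\}$. Then we may define

$$g_0=Q,\qquad g_{m+1}=\frac{[\ell_1,g_m]}{m-2s}.$$

The Jacobi identity and induction give

$$[\ell_0,g_m]=(m-s)g_m,\qquad [\partial,g_m]=m\,g_{m-1}. \tag{35}$$

The inductive step for the second relation is $2(m-s)+m(m-1-2s)=(m+1)(m-2s)$. That relation implies

$$g_m=\sum_{j\le m}\binom mjz^{m-j}g^{(j)}, \tag{36}$$

where the $g^{(j)}$ have constant coefficients and $g^{(0)}=Q$.

Only finitely many $g^{(j)}$ are nonzero. To see this, note that $\operatorname{ad}(z\partial+h)$ is diagonal on the monomials $z^aE_{bc}\partial^d$, where $E_{bc}$ are matrix units. Its eigenvalue is $a-d+h_b-h_c$. The operator $\operatorname{ad}\nu$ is nilpotent and commutes with it. So (35) forces every monomial in $g_j$ to have eigenvalue $j-s$. For the monomials of $g^{(j)}$, which have $a=0$, this means $j=s+h_b-h_c-d$. Since $d\geq0$, this bounds $j$.

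Now suppose that $\mathcal L_1C=0$. Commuting (34) repeatedly with $\mathcal L_1$ gives $\sum_iT_i\,g_{m,i}C=0$ for every $m$. By (36), every polynomial $\epsilon$ then satisfies

$$\sum_i\sum_j\frac{\epsilon^{(j)}(z_i)}{j!}\,T_i\,g_i^{(j)}C=0. \tag{37}$$

The sum is finite. By Hermite interpolation, the derivatives of $\epsilon$ occurring in it can be prescribed independently at the distinct points $z_i$. Each term therefore vanishes, and the terms with $j=0$ give the following.

**Theorem 6.** *Let $2s\notin\{0,1,2,\dots\}$. If $C$ obeys the Ward identities of $L_1$ and of a local charge of spin $s$, then $Q_iC=0$ for each $i$ separately, at distinct points. In particular, if $Q^n=\partial$ with $s=1/n$ and $n\ge3$, then $C$ is locally constant.*

The condition on $s$ is sharp. For a nonnegative integer $s$, the function $z_{12}^{-2}$ satisfies (34) with $Q=\partial^s$, $T_1=1$ and $T_2=(-1)^{s+1}$. For a positive half-integer $s$, take the two-point function of ordinary superfields ($n=2$). It satisfies (34) with $Q$ equal to the ordinary supercharge times $\partial^{s-1/2}$, $T_1=1$ and $T_2=(-1)^{s-1/2}K_1$.

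Theorem 6 proves the remark made in [13], for all $N$ and independently of the multiplet. It says nothing about parafermionic currents with branch cuts, whose charges are not local in the above sense.

Finally, suppose that the inner product is positive definite, that $L_m^\dagger=L_{-m}$, and that $L_{-1}|0\rangle=L_0|0\rangle=0$. The standard computation

$$\|L_1|0\rangle\|^2=\langle0|(L_1L_{-1}-2L_0)|0\rangle=0$$

shows that $L_1|0\rangle=0$, while $\langle0|L_1=(L_{-1}|0\rangle)^\dagger=0$. So the $L_1$ Ward identity holds, and Theorem 6 applies. A theory that realizes any nonconstant chiral correlator of sections 3 and 5 as a vacuum expectation value is therefore non-unitary.
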